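\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathit{HS}}

\begin{document}

\title[A short proof for the critical SNLS]
{A short proof of global well-posedness for the stochastic nonlinear
Schr\"odinger equations at critical regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Okamoto proved that the defocusing mass-critical and energy-critical
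nonlinear Schr\"odinger equations with an additive noise are globally
well-posed. We give a shorter proof of their theorem. The solution is obtained
as the almost sure limit of the deterministic flow interrupted by Gaussian
kicks. The proof needs neither It\^o's formula nor a local theory for the
stochastic equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equations}

This note concerns the defocusing stochastic nonlinear Schr\"odinger equation
(SNLS)
\begin{equation}\label{SNLS}
\begin{cases}
i\partial_t u+\Delta u=\N(u)+\phi\xi\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R_+\times\R^d,
\end{equation}
where $\N(u)=|u|^{p-1}u$, $\xi$ is a space-time white noise, and $\phi$ is a
Hilbert--Schmidt operator acting in $x$. Our aim is a short proof of the global
well-posedness theorem of Oh and Okamoto \cite{OO} for the two critical powers.

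For $\phi=0$, \eqref{SNLS} is the deterministic equation (NLS)
\begin{equation}\label{NLS}
i\partial_t w+\Delta w=\N(w).
\end{equation}
Its scaling preserves the $\dot H^s$-norm with $s=\frac d2-\frac2{p-1}$, and
its flow conserves the mass and the energy,
\[
M(w)=\|w\|_{L^2}^2,\qquad
E(w)=\tfrac12\|\nabla w\|_{L^2}^2+\tfrac1{p+1}\|w\|_{L^{p+1}}^{p+1}.
\]
Thus the power $p=1+\frac4{d-2k}$ is \emph{mass-critical} for $k=0$ and
\emph{energy-critical} for $k=1$. In both cases \eqref{NLS} has global
solutions with uniform space-time bounds. This is due to Dodson
\cite{D1,D2,D3} for $k=0$, and to Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT}, Ryckman and Visan \cite{RV}, and Visan \cite{V} for $k=1$.

Write $S(t)=e^{it\Delta}$. We understand \eqref{SNLS} in the mild sense:
\begin{equation}\label{mild}
u(t)=S(t)u_0-i\int_0^tS(t-t')\N(u)(t')\,dt'+\Psi(t),
\end{equation}
where $\Psi$ is the stochastic convolution, defined in \eqref{Psi} below.
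Solutions are sought in the Strichartz space
\begin{equation}\label{X}
X(I)=L^q(I;W^{k,r}(\R^d)),\qquad q=p+1,\qquad \frac2q+\frac dr=\frac d2,
\end{equation}
which is also the space used in \cite{OO}. We abbreviate $X_T=X([0,T])$ and
$C_TH^k=C([0,T];H^k(\R^d))$.

The energy-subcritical problem was solved by de Bouard and Debussche
\cite{dBD}. Oh and Okamoto treated the critical cases in three steps. They
construct a maximal local solution. They bound its mass and energy by It\^o's
formula, which they justify by frequency truncations and a separate convergence
argument. Finally, they continue the solution by iterating a perturbation lemma.
The perturbative approach has since been applied to non-vanishing boundary
conditions \cite{CL} and to the torus \cite{LOT}. See \cite{FX,Z} for
multiplicative noises and \cite{MR} for the focusing energy-critical equation.

We prove the main theorem of \cite{OO} in its full range.

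\begin{theorem}\label{THM}
Assume one of the following.
\begin{itemize}
\item[(i)] \textup{(mass-critical case).} $k=0$, $d\ge1$, and $p=1+\frac4d$.
\item[(ii)] \textup{(energy-critical case).} $k=1$, $3\le d\le6$, and
$p=1+\frac4{d-2}$.
\end{itemize}
Let $\phi\in\HS(L^2;H^k)$. Then \eqref{SNLS} is globally well-posed in
$H^k(\R^d)$. More precisely, for each $u_0\in H^k(\R^d)$, deterministic or
$\F_0$-measurable, there is an adapted process $u$ which almost surely satisfies
\eqref{mild} and belongs to $C_TH^k\cap X_T$ for all $T>0$. It is pathwise
unique in this class, and $u-\Psi\in C_TH^k\cap X_T$ depends continuously on
$(u_0,\Psi)\in H^k\times X_T$.
\end{theorem}

The idea is to let the noise act only at the times $j2^{-n}$, and to follow the
exact flow of \eqref{NLS} in between. The resulting process $u_n$ is global by
construction. Its mass and energy change only through independent symmetric
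kicks, so a discrete supermartingale controls them. Moreover, $u_n$ solves
\eqref{mild} \emph{exactly}, with $\Psi$ replaced by a function $\Psi_n$ that
converges to $\Psi$ in $X_T$. One elementary stability lemma then gives the
convergence of $u_n$, uniqueness, and continuous dependence.

\begin{remark}
The only deep results we use are the Strichartz estimates and the theorem for
$\phi=0$, both of which are also used in \cite{OO}. No result on \eqref{SNLS}
or on a perturbed NLS is quoted. The contraction argument, the blowup
alternative, the localization by stopping times, It\^o's formula, the
Burkholder--Davis--Gundy inequality, and the frequency truncations of \cite{OO}
are not needed. We do not recover the It\^o identities for $M(u)$ and $E(u)$,
which serve as tools in \cite{OO} and are not part of the theorem.
\end{remark}

\begin{remark}
The ingredients have the following sources.

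(i) Comparing $u-\Psi$ with a solution of \eqref{NLS} on intervals where $\Psi$
is small is the main idea of \cite{OO}. It goes back to \cite{XZ,TVZ} and, for
random data, to \cite{P,BOP}. Lemma~\ref{LEM:stab} is a version of the usual
long-time perturbation lemma \cite{CKSTT,TVZ}.

(ii) Alternating a deterministic flow with the noise is the splitting-up
method \cite{BGR,GK}; see also \cite{KS} for kick forces. Br\'ehier and Cohen
\cite{BC} compute the expected mass step by step for a splitting scheme for
SNLS with milder nonlinearities.

(iii) The closest construction we know is that of Liu and Xu \cite{LX}, for the
quintic equation on $\mathbb T^3$ with a pure-jump L\'evy noise having finitely
many $H^3$ profiles. They discard the small jumps, follow the deterministic
flow between the remaining ones, expand the increments of mass and energy, and
pass to the limit by stability. Our proof has the same outline. What we add is
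that a Wiener noise of critical regularity can be treated in this way, by
creating jumps on a deterministic grid, and that the whole argument then reduces
to the short statements of Section~\ref{SEC:mass}.
\end{remark}

\section{Preliminary results}

Throughout this section, $k$, $d$, $p$ are as in either case of
Theorem~\ref{THM}. The exponents in \eqref{X} are
\[
q=r=\tfrac{2(d+2)}d\quad(k=0),\qquad\quad
q=\tfrac{2d}{d-2},\quad r=\tfrac{2d^2}{d^2-2d+4}\quad(k=1).
\]
In both cases $2<r\le q<\infty$ and $pq'=q$. We take
$\|a\|_{H^1}^2=\|a\|_{L^2}^2+\|\nabla a\|_{L^2}^2$, and set
\[
Y(I)=L^{q'}(I;W^{k,r'}(\R^d)),\qquad
\I_sF(t)=-i\int_s^tS(t-t')F(t')\,dt'.
\]
Since $(q,r)$ is an admissible pair, the Strichartz estimates (see
\cite{Caz,KT}) take the following form.

\begin{lemma}\label{LEM:Str}
Let $I=[s,s']$, $a\in H^k$, and $F\in Y(I)$. Then $\I_sF\in C(I;H^k)$ and,
with constants independent of $I$,
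\[
\|S(t)a\|_{X(\R)}\les\|a\|_{H^k},\qquad
\|\I_sF\|_{C(I;H^k)}+\|\I_sF\|_{X(I)}\les\|F\|_{Y(I)}.
\]
\end{lemma}

We next state the deterministic theorem.

\begin{theorem}[\cite{D1,D2,D3,CKSTT,RV,V}]\label{THM:det}
For $a\in H^k$, \eqref{NLS} has a unique global solution
$w(t)=\Phi(t)a$ in $C(\R;H^k)\cap X(\R)$ with $w(0)=a$. Each map $\Phi(t)$ is
continuous on $H^k$ and conserves $M$, and also $E$ if $k=1$. For every $R>0$
there is $\Lambda(R)<\infty$ such that
\[
\|a\|_{H^k}\le R\quad\Longrightarrow\quad\|w\|_{X(\R)}\le\Lambda(R).
\]
\end{theorem}

For $k=1$, the main theorems of \cite{CKSTT,RV,V} bound the
$L^{2(d+2)/(d-2)}_{t,x}$-norm. The persistence of regularity lemmas in
Section~3 of each of these papers turn this into a bound on all Strichartz norms
of $w$ and $\nabla w$.

We turn to the noise. Let $(\Omega,\F,\{\F_t\}_{t\ge0},P)$ be a filtered
probability space, with $\F_0$ containing the null sets. Let $\{\beta_m\}$ be
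independent complex $\{\F_t\}$-Brownian motions with $\E|\beta_m(t)|^2=2t$, and
let $\{e_m\}$ be an orthonormal basis of $L^2(\R^d)$. Write
$\|\phi\|^2=\sum_m\|\phi e_m\|_{H^k}^2$. For $0\le s\le t$, define
\begin{equation}\label{Psi}
\Psi(s,t)=-i\sum_m\int_s^tS(t-t')\phi e_m\,d\beta_m(t'),\qquad
\Psi(t)=\Psi(0,t).
\end{equation}
Then $\Psi(s,t)=\Psi(t)-S(t-s)\Psi(s)$ is a centered Gaussian vector in $H^k$,
$\F_t$-measurable and independent of $\F_s$. Since $S(-t)\Psi(t)$ is a
continuous $H^k$-valued martingale \cite{DZ}, we have $\Psi\in C(\R_+;H^k)$
almost surely.

Given $n\ge1$, put $h=2^{-n}$ and $t_j=jh$, and define
\[
\Psi_n(t)=S(t-t_j)\Psi(t_j)\qquad\text{for }t_j\le t<t_{j+1}.
\]
Part (i) of the next lemma is a standard computation, as in \cite{dBD}.

\begin{lemma}\label{LEM:Psi}
\textup{(i)} For $0\le s\le t$,
\[
\|\Psi(s,t)\|_{L^q(\Omega;H^k)}\les(t-s)^{\frac12}\|\phi\|,\qquad
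\|\Psi(s,t)\|_{L^q(\Omega;W^{k,r})}\les(t-s)^{\frac12-\frac1q}\|\phi\|.
\]
\textup{(ii)} Almost surely, $\Psi\in X_T$ and $\Psi_n\to\Psi$ in $X_T$ for all
$T>0$.
\end{lemma}

\begin{proof}
Let $|\alpha|\le k$, $G=\partial_x^\alpha\Psi(s,t)$, and $\sigma\in\{2,r\}$.
For almost every $x$, the variable $G(x)$ is a centered Gaussian with
\[
\E|G(x)|^2=2\sum_m\int_0^{t-s}
|S(\tau)\partial_x^\alpha\phi e_m(x)|^2\,d\tau .
\]
Since $2\le\sigma\le q$, Minkowski's inequality, used twice, gives
\[
\|G\|_{L^q_\omega L^\sigma_x}\le\|G\|_{L^\sigma_xL^q_\omega}
\les\|G\|_{L^\sigma_xL^2_\omega}
\les\Big(\sum_m\|S(\tau)\partial_x^\alpha\phi e_m\|
_{L^2([0,t-s];L^\sigma)}^2\Big)^{\frac12}.
\]
Now (i) follows from the unitarity of $S(\tau)$ if $\sigma=2$, and from
H\"older's inequality in $\tau$ and Lemma~\ref{LEM:Str} if $\sigma=r$.

Taking $s=0$ in (i) shows that $\Psi\in X_T$ almost surely. On $[t_j,t_{j+1})$
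we have $\Psi(t)-\Psi_n(t)=\Psi(t_j,t)$, so
\[
\E\|\Psi-\Psi_n\|_{X_T}^q\les T\,2^{-n(\frac q2-1)}\|\phi\|^q .
\]
This is summable in $n$, which proves (ii).
\end{proof}

\section{Mass-critical case}\label{SEC:mass}

Let $k=0$ and $V(a)=1+M(a)$. Then $V$ is conserved by $\Phi$ and
$V(a)\ge1+\|a\|_{H^k}^2$. We shall use two inequalities:
\begin{gather}
\|\N(u)-\N(\wt u)\|_{Y(I)}
\les\big(\|u\|_{X(I)}+\|\wt u\|_{X(I)}\big)^{p-1}\|u-\wt u\|_{X(I)},
\label{A}\\
\tfrac12\big(V(a+b)+V(a-b)\big)
\le\big(1+C\|b\|_{H^k}^2+C\|b\|_{H^k}^q\big)V(a).
\label{B}
\end{gather}
The first follows from H\"older's inequality and
\begin{equation}\label{pt}
|\N(u)-\N(\wt u)|\les(|u|+|\wt u|)^{p-1}|u-\wt u|.
\end{equation}
The second follows from the parallelogram law, by which its left side equals
$V(a)+\|b\|_{L^2}^2$. The rest of this section makes no further use of $k=0$.
We keep $k$ in the notation so that it applies verbatim in
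Section~\ref{SEC:energy}.

\subsection{NLS with a perturbation}

This subsection is deterministic. The stability lemma compares two functions
that are already known to be solutions, so no existence theory enters.

\begin{lemma}\label{LEM:stab}
For each $A>0$ there is $K=K(A)$ with the following property. Let $I=[s,s']$,
and let $u,\wt u,g,\wt g\in X(I)$ satisfy
\[
u=g+\I_s\N(u),\qquad \wt u=\wt g+\I_s\N(\wt u).
\]
If $\|u\|_{X(I)}\le A$ and $\eps:=\|g-\wt g\|_{X(I)}\le K^{-1}$, then
$\|u-\wt u\|_{X(I)}\le K\eps$.
\end{lemma}

\begin{proof}
Let $C_0$ be the product of the constants in Lemma~\ref{LEM:Str} and \eqref{A}.
Fix $\eta\in(0,1]$ with $C_0(3\eta)^{p-1}\le\frac12$, and set
\[
J=\lceil(A/\eta)^q\rceil,\qquad B=2+2C_0(2A+1)^{p-1},\qquad K=2B^J/\eta .
\]
Choose $s=s_0\le\dots\le s_J=s'$ with $\|u\|_{X([s_j,s_{j+1}])}\le\eta$. The
function $y(t)=\|u-\wt u\|_{X([s,t])}$ is continuous and non-decreasing, and
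$y(s)=0$.

Suppose that $t\in[s_j,s_{j+1}]$ and $y(t)\le\eta$. Apply Lemma~\ref{LEM:Str}
on $[s,t]$, and \eqref{A} on $[s,s_j]$ and $[s_j,t]$ separately. This gives
\[
y(t)\le\eps+C_0(2A+1)^{p-1}y(s_j)+C_0(3\eta)^{p-1}y(t),
\]
and so $y(t)\le B\max(\eps,y(s_j))$. The same bound applies at the earlier times
$s_j,\dots,s_1$. Hence $y(t)\le B^J\eps\le\eta/2$. By continuity, $y$ never
reaches $\eta$, and therefore $y(s')\le B^J\eps\le K\eps$.
\end{proof}

\begin{proposition}\label{PROP}
Let $u_0\in H^k$, and let $f_n\to f$ in $X_T$. Suppose that $u_n\in X_T$
satisfies
\[
u_n=v_n+f_n,\qquad v_n=S(t)u_0+\I_0\N(u_n),
\]
and that $\liminf_{n\to\infty}\|v_n\|_{C_TH^k}<\infty$. Then $v_n$ converges in
$C_TH^k\cap X_T$ to a function $v$, and $u=v+f$ satisfies
$u=S(t)u_0+\I_0\N(u)+f$.
\end{proposition}

\begin{proof}
Choose $R$ such that $\|v_m\|_{C_TH^k}\le R$ for all $m$ in an infinite set
$\mathcal M$, and let $K=K(\Lambda(R))$. Divide $[0,T]$ into finitely many
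intervals, say $L$, on each of which the $X$-norm of $f$ is less than $K^{-1}$.
After removing finitely many elements of $\mathcal M$, the same holds for every
$f_m$ with $m\in\mathcal M$.

Let $m\in\mathcal M$, let $I=[s,s']$ be one of these intervals, and put
$w(t)=\Phi(t-s)v_m(s)$. On $I$ we have
\[
w=S(t-s)v_m(s)+\I_s\N(w),\qquad u_m=S(t-s)v_m(s)+f_m+\I_s\N(u_m).
\]
Theorem~\ref{THM:det} and Lemma~\ref{LEM:stab} give
$\|u_m\|_{X(I)}\le\Lambda(R)+1$. Hence
\[
\|u_m\|_{X_T}\le A:=L(\Lambda(R)+1)\qquad\text{for all }m\in\mathcal M .
\]

Now apply Lemma~\ref{LEM:stab} on all of $[0,T]$. For large $m\in\mathcal M$,
\[
\sup_{n\ge m}\|u_n-u_m\|_{X_T}\le K(A)\sup_{n\ge m}\|f_n-f_m\|_{X_T},
\]
and the right side tends to $0$ as $m\to\infty$. Thus the full sequence $u_n$
converges in $X_T$ to some $u$. By \eqref{A} and Lemma~\ref{LEM:Str}, $v_n$
converges to $v=S(t)u_0+\I_0\N(u)$ in $C_TH^k\cap X_T$, and $u=v+f$.
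\end{proof}

\subsection{NLS with random kicks}

Recall that $h=2^{-n}$ and $t_j=jh$. Starting from $u_n(0)=u_0$, define
\begin{equation}\label{kick}
\begin{aligned}
u_n(t)&=\Phi(t-t_j)u_n(t_j)\qquad\text{for }t_j\le t<t_{j+1},\\
u_n(t_{j+1})&=\Phi(h)u_n(t_j)+\Psi(t_j,t_{j+1}).
\end{aligned}
\end{equation}
By Theorem~\ref{THM:det}, $u_n$ is defined for all $t\ge0$, is adapted, and
belongs to $X_T$ for every $T$.

Between the grid points, $u_n$ solves \eqref{NLS} and $\Psi_n$ solves the linear
equation. At $t_{j+1}$, both jump by $\Psi(t_j,t_{j+1})$. Hence
$v_n=u_n-\Psi_n$ is continuous in $H^k$ and satisfies
$v_n=S(t-t_j)v_n(t_j)+\I_{t_j}\N(u_n)$ on $[t_j,t_{j+1}]$. Joining these
identities, we obtain
\begin{equation}\label{exact}
u_n=v_n+\Psi_n,\qquad v_n=S(t)u_0+\I_0\N(u_n).
\end{equation}

\begin{lemma}\label{LEM:mart}
There is $c\les\|\phi\|^2+\|\phi\|^q$, independent of $n$, such that
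\[
Z_n:=\sup_{t\ge0}\frac{e^{-ct}V(u_n(t))}{V(u_0)}
\qquad\text{satisfies}\qquad
P(Z_n>\lambda)\le\frac1\lambda\quad\text{for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
The kick $G=\Psi(t_j,t_{j+1})$ has the same law as $-G$. Since $q>2$ and
$h\le1$, \eqref{B} and Lemma~\ref{LEM:Psi}\,(i) give, for each fixed $a\in H^k$,
\[
\E V(a+G)=\tfrac12\E\big[V(a+G)+V(a-G)\big]\le(1+ch)V(a).
\]
Now $G$ is independent of $\F_{t_j}$, while $\Phi(h)u_n(t_j)$ is
$\F_{t_j}$-measurable. As $\Phi$ conserves $V$, it follows that
\[
\E\big[V(u_n(t_{j+1}))\,\big|\,\F_{t_j}\big]\le e^{ch}V(u_n(t_j)).
\]
Thus $e^{-ct_j}V(u_n(t_j))/V(u_0)$, $j\ge0$, is a non-negative supermartingale
starting at $1$. Its supremum is $Z_n$, because $V(u_n)$ is constant on each
$[t_j,t_{j+1})$. The claim is the maximal inequality for non-negative
supermartingales.
\end{proof}

\subsection{Proof of Theorem \ref{THM}\,(i)}

By Fatou's lemma and Lemma~\ref{LEM:mart},
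\[
P\big(\liminf_nZ_n>\lambda\big)\le\liminf_nP(Z_n>\lambda)\le\lambda^{-1}.
\]
Hence $\liminf_nZ_n<\infty$ almost surely. Since
$\|\Psi_n(t)\|_{H^k}=\|\Psi(t_j)\|_{H^k}$ on $[t_j,t_{j+1})$, we also have
\[
\|v_n\|_{C_TH^k}\le\big(e^{cT}V(u_0)Z_n\big)^{\frac12}+\|\Psi\|_{C_TH^k}.
\]
In view of \eqref{exact} and Lemma~\ref{LEM:Psi}\,(ii), almost surely
Proposition~\ref{PROP} applies for every $T$, with $f_n=\Psi_n$ and $f=\Psi$.
Therefore $u=\Psi+\lim_nv_n$ solves \eqref{mild} on $\R_+$ and belongs to
$C_TH^k\cap X_T$ for every $T$. It is adapted, because $\Psi$ and the $v_n$ are
adapted and the full sequence $v_n$ converges.

Let $\wt u\in X_T$ solve \eqref{mild} on $[0,T]$ with $(u_0,\Psi)$ replaced by
$(\wt u_0,\wt\Psi)\in H^k\times X_T$, and set
$\delta=\|u_0-\wt u_0\|_{H^k}+\|\Psi-\wt\Psi\|_{X_T}$. Take $A>\|u\|_{X_T}$. If
$\delta$ is small in terms of $A$, then Lemma~\ref{LEM:stab}, \eqref{A}, and
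Lemma~\ref{LEM:Str} give
\[
\|u-\wt u\|_{X_T}+\|(u-\Psi)-(\wt u-\wt\Psi)\|_{C_TH^k}\le C(A)\,\delta .
\]
This proves continuous dependence. The case $\delta=0$ gives pathwise uniqueness
on every interval $[0,T]$. \qed

\section{Energy-critical case}\label{SEC:energy}

Let $k=1$ and $3\le d\le6$, so that $p\ge2$ and $q=\frac{2d}{d-2}$. We now take
\[
V(a)=1+M(a)+2E(a)=1+\|a\|_{H^1}^2+\tfrac2q\|a\|_{L^q}^q .
\]
Again $V$ is conserved by $\Phi$ and $V(a)\ge1+\|a\|_{H^k}^2$.

\subsection{The two inequalities}

\begin{lemma}\label{LEM:AB}
The inequalities \eqref{A} and \eqref{B} hold in this setting.
\end{lemma}

\begin{proof}
The real differential of $\N$ is smooth away from $0$ and homogeneous of degree
$p-1\ge1$. (This is the only use of $d\le6$.) The chain rule therefore gives
\[
|\nabla(\N(u)-\N(\wt u))|\les|\wt u|^{p-1}|\nabla(u-\wt u)|
+(|u|+|\wt u|)^{p-2}|u-\wt u|\,|\nabla u| .
\]
Let $\rho=\frac{2d^2}{(d-2)^2}$. Then $\frac1\rho=\frac1r-\frac1d$, so
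$W^{1,r}\subset L^\rho$, and $\frac1{r'}=\frac1r+\frac{p-1}\rho$. Applying
H\"older's inequality to the last display and to \eqref{pt}, we get at each
fixed time
\[
\|\N(u)-\N(\wt u)\|_{W^{1,r'}}
\les\big(\|u\|_{W^{1,r}}+\|\wt u\|_{W^{1,r}}\big)^{p-1}\|u-\wt u\|_{W^{1,r}} .
\]
Since $pq'=q$, H\"older's inequality in time yields \eqref{A}.

The function $z\mapsto|z|^q$ is $C^2$ with Hessian $O(|z|^{q-2})$, so
\[
|a+b|^q+|a-b|^q-2|a|^q\les|a|^{q-2}|b|^2+|b|^q .
\]
Together with the parallelogram law in $H^1$, this gives
\[
\tfrac12\big(V(a+b)+V(a-b)\big)-V(a)
\les\|b\|_{H^1}^2+\|a\|_{L^q}^{q-2}\|b\|_{L^q}^2+\|b\|_{L^q}^q .
\]
Now \eqref{B} follows from $H^1\subset L^q$ and
$1+\|a\|_{L^q}^{q-2}\les V(a)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM}\,(ii)}

The three subsections of Section~\ref{SEC:mass} use only the preliminary
results, the conservation of $V$, the bound $V(a)\ge1+\|a\|_{H^k}^2$, and
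\eqref{A}--\eqref{B}. By Lemma~\ref{LEM:AB}, all of these hold for $k=1$. Those
subsections therefore prove Theorem~\ref{THM}\,(ii) as written. \qed

\begin{remark}
In case (ii), uniqueness holds in all of $C_TH^1$, by the usual deterministic
argument (see \cite[Section~4.2]{Caz}). Let $u,\wt u\in C_TH^1$ solve
\eqref{mild}, and set $z=u-\wt u$ and $U=(|u|+|\wt u|)^{p-1}$. Then
$U\in C([0,T];L^{d/2})$, so
$\gamma(\lambda)=\sup_t\|U\mathbf 1_{\{U>\lambda\}}\|_{L^{d/2}}$ tends to $0$ as
$\lambda\to\infty$. If $z(s)=0$ and $I=[s,s+\tau]\subset[0,T]$, then \eqref{pt}
and the Strichartz estimates \cite{KT} for the pairs $(\infty,2)$ and $(2,q)$
give
\[
\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^2(I;L^q)}
\les\lambda\tau\|z\|_{L^\infty(I;L^2)}+\gamma(\lambda)\|z\|_{L^2(I;L^q)} .
\]
Taking $\lambda$ large and then $\tau$ small, independently of $s$, we find
$z=0$ on $I$, and hence on $[0,T]$.
\end{remark}

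\end{document}
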